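# Cohomology of convex cocompact groups and currents on limit sets: a short proof of Olbrich's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Olbrich's description of the cohomology of a convex cocompact group of isometries of real hyperbolic space by invariant distributions on its limit set. The proof rests on

- a Carleman estimate, which solves the Laplace equation within forms of moderate growth,
- a transfer operator, which continues the extension map and yields finite-dimensionality, and
- Stokes' theorem, which decides when these distributions are closed.

It needs no hyperfunctions, no scattering theory and no classification of unitary representations.

## 1 Introduction

### 1.1 The theorem

Patterson [10] conjectured that the cohomology of a convex cocompact hyperbolic manifold is represented by invariant currents on its limit set. Olbrich [9, Theorem 1.1] proved this from the middle degree upwards and found the correction needed in lower degrees. We give a short proof of his theorem.

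Let $X=\mathbb RH^n$ with origin $o$, and let $G=SO(1,n)_0$ or $Spin(1,n)$. As in [9], let $\Gamma\subset G$ be torsion-free and convex cocompact, with limit set $\Lambda$. Put
$$\Omega=\partial X\setminus\Lambda,\quad Y=\Gamma\backslash X,\quad B=\Gamma\backslash\Omega,\quad \bar Y=Y\cup B,\quad m=n-1,\quad \rho=m/2 .$$
Let $F$ be an irreducible finite-dimensional representation of $G$ with highest weight $(\nu_0,\nu_1,\dots)$, and let $F^\theta$ be its twist by the Cartan involution. We write $C$ for the Casimir operator and $\kappa$ for its value on $F$. The $F$-valued currents on $\partial X$ form a resolution of $F$:
$$\mathcal D^0\xrightarrow{d}\mathcal D^1\xrightarrow{d}\cdots\xrightarrow{d}\mathcal D^m\xrightarrow{\int}F\to0 .\tag{1}$$
An $m$-current is called closed if its integral vanishes. The $\kappa$-eigenspace of $C$ in $\mathcal D^q$ is the space of distribution sections of a homogeneous bundle $V(F,q)$, see Lemma 4.2. These eigenspaces form the BGG complex. Let $Z^q_{F,\Lambda}$ be the space of its $\Gamma$-invariant $q$-cocycles supported on $\Lambda$.

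For $g\in G$ put $j_g=|(g^{-1})'|$ on the round sphere. An irreducible homogeneous bundle has *weight* $\lambda$ if $g$ multiplies pointwise norms of sections by $j_g^{\rho-\lambda}$. For $q\ne\rho$ the bundle $V(F,q)$ is irreducible, and for $q<\rho$ its weight is
$$\lambda_q=\rho-q+\nu_q>0 .$$
For $q=\rho$ the Hodge star splits $\mathcal D^\rho=\mathcal D^+\oplus\mathcal D^-$. Accordingly $V(F,\rho)=V(F,+)\oplus V(F,-)$, with irreducible summands of weights $\pm|\nu_\rho|$. We have $\nu_\rho=0$ exactly when $F\cong F^\theta$, and then either labelling is allowed.

For a homogeneous bundle $V$, deform the action on sections to $\pi_z(g)=j_g^{-z}g$. The sections of Olbrich's extended bundle $V^+$ are the principal parts $u_1z^{-1}+\dots+u_kz^{-k}$, on which $G$ acts by $\pi_z$ modulo holomorphic terms. Let $\varrho$ be multiplication by $z$. Its kernel is the space of sections of $V$. Put
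$$A(V)={}^\Gamma C^{-\infty}(\partial X,V^+),\qquad A_\Lambda(V)={}^\Gamma C^{-\infty}(\Lambda,V^+).$$
If $h$ is a distribution section with compact support in $\Omega$, then
$$ext_zh=\sum_{\gamma\in\Gamma}\pi_z(\gamma)h$$
converges for large $\operatorname{Re}z$ and continues meromorphically (Proposition 3.1). Its Poisson transforms are the Eisenstein series. Let $E_\Lambda(V)\subset A_\Lambda(V)$ consist of the principal parts at $z=0$ of $ext_zh_z$, for holomorphic families $h_z$. This is the space $E^+_\Lambda$ of [9]. It is zero for cocompact $\Gamma$.

**Theorem 1.1 (Olbrich).** *Let $1\le p\le n$ and $q=n-p$. Let $V=V(F,q)$ if $p\ne\frac{n+1}2$, and let $V$ be either of $V(F,\pm)$ if $p=\frac{n+1}2$.*

1. *$A_\Lambda(V)$ is finite-dimensional.*
2. *There is an exact sequence $0\to E_\Lambda(V)\to A_\Lambda(V)\to H^p(\Gamma,F)\to0$.*
3. *If $p>\frac{n+1}2$, or if $p=\frac{n+1}2$ and $V$ has nonnegative weight, then $E_\Lambda(V)=0$.*
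4. *Suppose $E_\Lambda(V)=0$. If $p\le\frac n2$ and $F\not\cong F^*$, suppose the same for $V(F^*,q)$. Then $Z^q_{F,\Lambda}=A_\Lambda(V)$; for $p=\frac{n+1}2$ this means that the projection to $V$ is an isomorphism. Hence $H^p(\Gamma,F)\cong Z^q_{F,\Lambda}$.*
5. *If $p\ge\frac n2$, then $H^p(\Gamma,F)\cong Z^q_{F,\Lambda}$.*

We have made explicit two provisos that the wording of [9, Theorem 1.1] omits. Both matter only when $n$ is odd and $F\not\cong F^\theta$.

The sign condition in Assertion 3 is necessary. For $n=3$ and the holomorphic adjoint representation $F$ of $SL(2,\mathbb C)$, the sections of $V(F,-)$ are quadratic differentials. The group $\Gamma=\langle w\mapsto2w\rangle$ fixes $\delta_0\,dw^2$, while $H^2(\Gamma,F)=0$. So $E_\Lambda(V(F,-))\ne0$ by Assertion 2.

The hypothesis on $F^*$ in Assertion 4 arises only for $n\equiv1\bmod4$. The proof in [9] needs it too: its Green formula is stated under the convention of [9, Section 3] that a bundle is completed by its Weyl conjugate, which here amounts to adding $F^*$. We do not know whether it can be dropped.

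### 1.2 Organization and earlier work

The outline of the proof of Assertion 2 is Olbrich's. Exact forms are recognized by their divisibility by the Laplacian, and this property is moved to the boundary by Poisson transforms. The three long parts of his argument are replaced.

In [9] the Laplace equation is solved without control of growth, which forces the whole theory to be developed for hyperfunctions. Section 2 solves it with moderate growth, a problem left open in [9, Section 7.3]. Carleman estimates of the kind we use go back to Mazzeo [7]; see also [13].

Section 3 replaces the scattering theory of Bunke and Olbrich [2] and [9, Sections 3–4] by one Fredholm operator. The estimate behind it is the standard one for expanding maps [12]. Pollicott [11] used transfer operators to study invariant currents of cocompact groups.

Section 4 proves Assertion 2. Section 5 proves Assertions 3–5 without Plancherel densities, the Langlands classification or discrete series. For $F=\mathbb C$ and $p>\frac n2$, Assertion 5 already follows from Mazzeo–Phillips [8]; see Lott [6]. Lemma 5.2 is a version of the Green formula of [2, Proposition 6.5], which we prove by the familiar lift of boundary distributions to the geodesic flow. For $p=\frac n2$ our isomorphism comes from Poincaré duality rather than from the map in Assertion 2. It uses the comparison with relative cohomology that appears as an application in [9, Section 7.2].

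Besides textbook analysis we quote Gaillard's theorem on Poisson transforms, Kostant's theorem, and two facts on harmonic forms from [1]. None of these involves the limit set.

## 2 Hodge theory for forms of moderate growth

We regard $F$-valued forms on $Y$ as invariant elements of $\Omega^*(X)\otimes F$. The operators $d$, $\delta$, $*$ and $\Delta=d\delta+\delta d$ act on the first factor, and "coclosed" refers to $\delta$. They commute with the Casimir operator $C$ of the diagonal action. Norms, adjoints and $\nabla$ refer to the admissible $G$-invariant metric on $X\times F$ and its invariant metric connection, so $d^*\ne\delta$ in general. Kuga's lemma [1, II.2] states that
$$\kappa-C=dd^*+d^*d.\tag{2}$$
Hence $C=\kappa$ on $H^*(Y,F)=H^*(\Gamma,F)$.

Call $\omega$ *$L^2$-harmonic* if $\omega\in L^2$ and $C\omega=\kappa\omega$. Since $Y$ is complete, such a form satisfies $d\omega=d^*\omega=0$. Applying this to $*\omega$ gives $\delta\omega=0$. If $F\not\cong F^\theta$, all $L^2$-harmonic forms vanish [1, II.6.12]. (The two representations have the same harmonic forms, and Wigner's lemma applies to each.)

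A form on $X$ or $Y$ has *moderate growth* if each of its covariant derivatives grows at most exponentially. For the rest of this section let $Y$ be noncompact. Choose a smooth proper function $r\ge0$ such that $\{r\ge r_0\}$ is $[r_0,\infty)\times B$ with metric $g=dr^2+e^{2r}g_B(e^{-r})$, where $g_B(x)$ is smooth down to $x=0$. Then $\operatorname{Hess}r$ is bounded with all derivatives. After increasing $r_0$, we have $\operatorname{Hess}r\ge\frac12(g-dr^2)$ for $r\ge r_0$. Integration along the $r$-lines preserves moderate growth, so the forms of moderate growth compute $H^*(Y,F)$.

**Proposition 2.1.** *$\Delta$ is surjective on the forms of moderate growth on $Y$.*

*Proof.* The formal adjoint of $\Delta$ is $P=\nabla^*\nabla+P_1$, where $P_1$ has first order and bounded coefficients. Let $u$ be smooth with compact support in $\{r>r_0\}$, let $\tau\ge1$, and put $v=e^{\tau r}u$. Then $e^{\tau r}\nabla^*\nabla u=(S_++S_-)v$, where
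$$S_+=\nabla^*\nabla-\tau^2,\qquad S_-=\tau(2\nabla_{\partial_r}+\operatorname{tr}\operatorname{Hess}r)$$
are symmetric and skew-symmetric, respectively. The commutator $[S_+,S_-]$ equals $4\tau\nabla^*(\operatorname{Hess}r)\nabla$ plus $\tau$ times a first order operator with bounded coefficients. Put $N=\|(S_++S_-)v\|^2$ and $R=\tau\|v\|(\|v\|+\|\nabla v\|)$, and let $\nabla'$ be the part of $\nabla$ tangent to the levels of $r$. With constants independent of $\tau$,
$$\begin{aligned}
\|S_+v\|^2+\|S_-v\|^2+2\tau\|\nabla'v\|^2&\le N+cR,\\
\tau\|\nabla_{\partial_r}v\|^2&\le\|S_-v\|^2+cR,\\
\tau^3\|v\|^2=\tau\|\nabla v\|^2-\tau(S_+v,v)&\le\tau\|\nabla v\|^2+\|S_+v\|^2+\tau^2\|v\|^2 .
\end{aligned}$$
Thus $\tau^3\|v\|^2+\tau\|\nabla v\|^2\le c(N+R+\tau^2\|v\|^2)$. For large $\tau$ the left side absorbs the last two terms, and also $\|e^{\tau r}P_1u\|^2\le c(\tau^2\|v\|^2+\|\nabla v\|^2)$. We obtain $\|e^{\tau r}u\|\le c\|e^{\tau r}Pu\|$.

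Let $Y_0=\{r\le r_0+2\}$. Cutting off between $r_0$ and $r_0+1$ and using interior elliptic estimates, we find for all smooth compactly supported $u$ and all large $\tau$
$$\|e^{\tau r}u\|\le c\|e^{\tau r}Pu\|+c\,e^{\tau(r_0+1)}\big(\|u\|_{Y_0}+\|Pu\|_{Y_0}\big).\tag{3}$$
We claim that $\|u\|_{Y_0}\le c\|e^{\tau_1r}Pu\|$ for some $\tau_1$ and $c$. Otherwise there are $u_k$ with $\|u_k\|_{Y_0}=1$ and $\|e^{kr}Pu_k\|\to0$. By (3) and ellipticity, a subsequence converges in $L^2_{loc}$ to some $u\ne0$ with $Pu=0$ and $\|e^{\tau r}u\|\le ce^{\tau(r_0+1)}$ for all large $\tau$. Then $u=0$ for $r>r_0+1$. This is impossible because $u$ is real analytic.

Hence $\|e^{\tau r}u\|\le c_\tau\|e^{\tau r}Pu\|$ for all large $\tau$. By the Hahn–Banach theorem, $\Delta\eta=\omega$ has a solution in $e^{\tau r}L^2$ for every $\omega\in e^{\tau r}L^2$. If $\omega$ has moderate growth, so does $\eta$, by elliptic estimates on unit balls. $\square$

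**Corollary 2.2.** *Consider only forms of moderate growth.*

(a) *The complex $\ker\delta\cap\ker\Delta$ computes $H^*(Y,F)$.*

(b) *For every $k$, each exact form is $\Delta^k$ of a closed form.*

*Proof.* Given $\phi$, solve $\Delta\eta=\phi$ and put $\phi_0=\delta d\eta=\phi-d\delta\eta$. Then $\delta\phi_0=0$, $d\phi_0=d\phi$ and $\Delta\phi_0=\delta d\phi$. Taking $\phi$ closed gives surjectivity in (a), and taking $d\phi$ coclosed gives injectivity. For (b), if $\phi=\Delta^k\eta$, then $d\phi=\Delta^kd\eta$. $\square$

## 3 A transfer operator on the limit set

In this section $V$ is any homogeneous vector bundle over $\partial X$, and we omit it from the notation. Fix $\beta\in C_c^\infty(\Omega)$ whose $\Gamma$-translates sum to $1$ on $\Omega$. On compact subsets of $\Omega$ we have $|\gamma'|\le ce^{-\operatorname{dist}(o,\gamma o)}$, and all other factors in the series $ext_zh$ grow at most exponentially in $\operatorname{dist}(o,\gamma o)$. So the series converges for large $\operatorname{Re}z$. On $\Omega$ it is locally finite for every $z$.

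Let $E\subset A$ be the space of principal parts of germs at $0$ of meromorphic families $u_z$ that are invariant under $\pi_z(\Gamma)$.

**Proposition 3.1.** *The map $ext_z$ continues meromorphically to $\mathbb C$. The space $A_\Lambda$ is finite-dimensional, and*
$$E_\Lambda=E\cap A_\Lambda,\qquad A=E+A_\Lambda,\qquad E=\varrho^kA\ \text{ for large }k.$$

*Proof.* Every limit point is conical, so it is expanded by some element of $\Gamma$. Choose $\gamma_1,\dots,\gamma_l\in\Gamma$ and a smooth partition of unity $\chi_0,\dots,\chi_l$ on $\partial X$, with $\operatorname{supp}\chi_0\subset\Omega$ and $|\gamma_i'|>2$ on $\operatorname{supp}\chi_i$. Define
$$L_z=\sum_{i\ge1}\chi_i\,\pi_z(\gamma_i^{-1}).$$
Every $\pi_z(\Gamma)$-invariant section satisfies
$$(1-L_z)u=\chi_0u.\tag{4}$$

The transpose $L_z^t\phi=\sum_i\gamma_i\cdot(|\gamma_i'|^{-z}\chi_i\phi)$ composes with maps that contract by a factor $\frac12$. For $\operatorname{Re}z>-a$ the chain rule therefore gives
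$$\|\nabla^kL_z^t\phi\|_{L^2}\le c_a2^{-k}\|\nabla^k\phi\|_{L^2}+c_{k,z}\|\phi\|_{H^{k-1}},$$
with $c_a$ independent of $k$. For large $k$, Rellich's lemma shows that $1-L_z^t$ has closed range and finite-dimensional kernel on $H^k$ throughout this half-plane. Also $\|L_z^t\|_{H^k}\to0$ as $z\to+\infty$. So the family is Fredholm of index zero. By the analytic Fredholm theorem, $R_z=(1-L_z)^{-1}$ is meromorphic on $H^{-k}$, with singular Laurent coefficients of finite rank. The inverses for different $k$ agree. By density, the order of the pole at $0$ and the ranges of the singular coefficients do not depend on $k$.

By (4), $ext_zh=R_z\big(\chi_0\sum_\gamma\pi_z(\gamma)h\big)$, and the sum is now finite. This continues $ext_z$. By the identity theorem, $ext_zh$ remains invariant and is still given by the series on $\Omega$.

If $u\in A_\Lambda$, then (4) says that $f_z=(1-L_z)u$ is holomorphic at $0$, and $u=R_zf_z$. So the order of $u$ is at most that of $R_z$, and its coefficients lie in the ranges of the singular coefficients of $R_z$. Hence $\dim A_\Lambda<\infty$.

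Clearly $E_\Lambda\subset E\cap A_\Lambda$. Conversely, let $u_z$ be an invariant family that is holomorphic on $\Omega$. Then $u_z-ext_z(\beta u_z)$ is invariant and vanishes on $\Omega$, so it is zero by (4). Thus $E_\Lambda=E\cap A_\Lambda$.

For $u\in A$, the principal part of $ext_z(\beta u)$ lies in $E$ and agrees with $u$ on $\Omega$. Thus $A=E+A_\Lambda$. Finally $\varrho E=E$, while $\varrho^kA_\Lambda=0$ for large $k$. $\square$

We note two consequences. If $E_\Lambda=0$, then $ext_z$ is regular at $0$, so every invariant section $f$ on $\Omega$ has the invariant extension $ext_0(\beta f)$. In general, smooth families $h_z$ already produce all of $E_\Lambda$, since they are dense and $E_\Lambda$ is finite-dimensional.

## 4 Poisson transforms and the exact sequence

We now relate the two previous sections. The tool is the following theorem about $X$ alone, stated in the normalization of [9, Theorem 5.1].

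**Theorem 4.1 (Gaillard [4]).** *For $0\le q\le m$ there is a holomorphic family of continuous $G$-maps $\Phi_z$ from $q$-currents on $\partial X$, with the action $\pi_z$, to $q$-forms of moderate growth on $X$. In the half-space model it sends the delta currents at $\infty$ to the forms $y^{m-2q+z}dx_I$. Write $\Phi=\Phi_0$.*

(a) *$\delta\Phi_z=0$ and $\Delta\Phi_z=-z(z+m-2q)\Phi_z$.*

(b) *$\Phi$ maps the closed currents bijectively onto the closed and coclosed forms of moderate growth. If $q\ne\rho$, it maps all currents bijectively onto the forms of moderate growth in $\ker\delta\cap\ker\Delta$. If $q=\rho$, it vanishes on coclosed currents.*

(c) *$(m-q)\,d\Phi=(m-2q)\,\Phi d$ for $q<m$. For $q=m$, $d\Phi u$ is a fixed nonzero multiple of $(\int u)\operatorname{vol}_X$.*

We tensor $\Phi_z$ with $F$. For $q=\rho$, evaluation on the delta currents gives $*d\Phi_z=cz\,\Phi_z*$ with $c\neq0$. In this degree let $J$ be the Hodge projection onto closed currents along coclosed ones. It is conformally invariant, and $\Phi J=\Phi$. It maps $\mathcal D^\pm$ bijectively onto the closed currents, with inverse $\psi\mapsto2\psi^\pm$. So $\Phi$ maps each of $\mathcal D^\pm$ bijectively onto the closed and coclosed forms of moderate growth.

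Let $V$ be as in Theorem 1.1. Let $W$ be the bundle whose distribution sections are $\mathcal D^q$, or $\mathcal D^\pm$ if $V=V(F,\pm)$.

**Lemma 4.2.** *For $z$ near $0$ there are $\pi_z$-equivariant projections $\Pi_z$ on the sections of $W$. They are polynomials in $C$ with holomorphic coefficients. Equivariant differential operators, holomorphic in $z$, identify $\operatorname{im}\Pi_z$ with the sections of $V$ in both directions. On principal parts, $C-\kappa$ is locally nilpotent on $\operatorname{im}\Pi$ and invertible on $\ker\Pi$.*

*Proof* (compare [3]). Filter $W$ by homogeneous subbundles $W_i$ with irreducible quotients. On sections of $W_i/W_{i-1}$, the operator $C$ is a scalar $c_i(z)$, polynomial in $z$. Kostant's theorem [5, Theorems 5.7 and 5.14] says that $c_i(0)=\kappa$ for exactly one $i$. This quotient is $V$, and the theorem gives the weights listed in Section 1.1. Put
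$$\Pi_z=\prod_{j\ne i}\frac{C-c_j(z)}{c_i(z)-c_j(z)} .$$
Since $\prod_j(C-c_j(z))=0$, this is a projection, and $C=c_i(z)$ on its image. It takes values in sections of $W_i$, kills those of $W_{i-1}$, and induces the identity on $V$. So the quotient map identifies its image with the sections of $V$. The inverse is $\Pi_z$ composed with any smooth lift. The last assertion follows from $c_i(0)=\kappa$ and $c_j(0)\ne\kappa$ for $j\neq i$. $\square$

Let $\mathcal Z^p(X)$ and $\mathcal Z^p(Y)$ be the spaces of closed $F$-valued $p$-forms of moderate growth that are killed by a power of $\Delta$. On these spaces define
$$T=d\delta=\Delta\quad(q\ne\rho),\qquad T=d*\quad(q=\rho).$$
In the second case $T^2=\pm\Delta$. For a principal part $u$ with values in $W$ put
$$\mathcal Pu=\operatorname{res}_{z=0}*\Phi_zu .$$
By the formulas above, $\mathcal Pu$ is closed and
$$T\mathcal P=\mathcal P\varrho\,U,\tag{5}$$
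where $U$ is a polynomial in $\varrho$ with nonzero constant term. The operator $\varrho U$ is surjective and locally nilpotent on principal parts. By Theorem 4.1, $\mathcal P$ maps its kernel bijectively onto $\ker T$. Induction on the order of nilpotency shows that $\mathcal P$ is a bijection onto $\mathcal Z^p(X)$. Taking invariants, we obtain
$$\mathcal P:A(W)\xrightarrow{\ \cong\ }\mathcal Z^p(Y).\tag{6}$$

**Proof of Assertions 1 and 2, and of the cocompact case.** Assertion 1 is part of Proposition 3.1.

Let $Y$ be noncompact. By Corollary 2.2(a), $\mathcal Z^p(Y)$ maps onto $H^p(Y,F)$. The values of $T$ are exact, so by Corollary 2.2(b) the kernel of this map is $T^k\mathcal Z^p(Y)$ for every $k\ge1$. By (5), (6) and Proposition 3.1,
$$E(W)=\varrho A(W),\qquad A(W)/E(W)\cong H^p(\Gamma,F).$$
Lemma 4.2 splits $A(W)$, compatibly with $\varrho$, into $A(V)$ and a summand on which $C-\kappa$ is invertible. Since $C=\kappa$ on cohomology, that summand maps to zero. Proposition 3.1 now gives
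$$A_\Lambda(V)/E_\Lambda(V)=A(V)/E(V)\cong H^p(\Gamma,F),\qquad \varrho A_\Lambda(V)\subset E_\Lambda(V).\tag{7}$$

Let $Y$ be compact. Then (6) identifies $A_\Lambda(V)=A(V)$ with the generalized $\kappa$-eigenspace of $C$ in $\mathcal Z^p(Y)$. As $C$ is self-adjoint, and $L^2$-harmonic forms are closed and coclosed, this is the space of all $L^2$-harmonic $p$-forms. By Hodge theory it is $H^p(\Gamma,F)$. By Theorem 4.1(b) it also equals $*\Phi(Z^q_{F,\Lambda})$. This proves all assertions for cocompact $\Gamma$. $\square$

## 5 Closed currents on the limit set

From now on $\Omega\ne\emptyset$. We begin with two lemmas, and then treat Assertions 3, 4 and 5 in turn.

### 5.1 Decay and a Green formula

**Lemma 5.1.** *Let $V$ be irreducible of weight $\lambda$. Let $Q_z$ be a holomorphic family of continuous $\pi_z$-equivariant maps from distribution sections of $V$ to $F$-valued forms on $X$. For a principal part $v$ put $Qv=\operatorname{res}_{z=0}Q_zv$. Let $\varepsilon>0$, let $\zeta\in\partial X$, and let $t$ be the distance from $o$. Near $\zeta$ we have*

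(a) *$|Qv|=O(e^{-(\rho+\lambda-\varepsilon)t})$ if $v$ vanishes near $\zeta$;*

(b) *$|Qv|=O(e^{-(\rho-\lambda-\varepsilon)t})$ if $v$ is smooth near $\zeta$ and $\lambda\ge0$.*

*Proof.* Let $g$ be the translation of length $t$ along a geodesic through $o$. In the frame given by $g$, the value of $Q_zv$ at $go$ is $\langle v,g\phi_z\rangle$. Here $\phi_z$ is a fixed smooth vector-valued test section, and $|g\phi_z|\le c\,j_g^{\rho+\lambda+\operatorname{Re}z}$. In the affine chart centred at the repelling fixed point of $g$,
$$g\phi_z(\xi)=e^{-(\rho+\lambda+z)t}\phi_z(e^{-t}\xi).$$
So away from the attracting fixed point, all derivatives of $g\phi_z$ are $O(e^{-(\rho+\lambda+\operatorname{Re}z)t})$. Cauchy's formula on a small circle gives (a). For (b), split off a smooth section and use the standard bound $\int_{\partial X}j_g^{\rho+s}=O((1+t)e^{-(\rho-|s|)t})$ for real $s$. $\square$

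Finitely many neighbourhoods of points of $\Omega$ cover the ends of $Y$, and on them $t=r+O(1)$. The levels of $r$ have volume $O(e^{2\rho r})$.

We have defined $J$ in degree $\rho$. For $q>\rho$ the form $*d\Phi u$ is closed and coclosed, so we can define a closed $(m-q)$-current $Ju$ by
$$\Phi Ju=*d\Phi u .$$
In both cases $J$ is a $G$-equivariant operator on scalar currents, tensored with $F$. It is continuous by the closed graph theorem.

**Lemma 5.2.** *Let $q\ge\rho$. Let $u\in\mathcal D^q$ be $\Gamma$-invariant and supported on $\Lambda$, and let $\phi$ be a $\Gamma$-invariant $F^*$-valued $q$-current on $\partial X$. Then $Ju$ is smooth on $\Omega$, and $\int_BJu\wedge\phi=0$.*

*Proof.* The Schwartz kernel $k(\xi,\zeta)$ of $J$ is $G$-invariant, hence smooth on the orbit $\xi\ne\zeta$. This proves the first claim. That orbit is the space of oriented geodesics. On it,
$$\mu=k(\xi,\zeta)\,u(\xi)\,\phi(\zeta)$$
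is a $\Gamma$-invariant distributional density supported in $\xi\in\Lambda$. The integral in question is $\langle\mu,\beta(\zeta)\rangle$.

The product $\mu\,dt$ with arc length is a distribution on the unit tangent bundle $SX$, invariant under $\Gamma$ and the geodesic flow. Choose $\chi\in C_c^\infty(Y)$ equal to $1$ near the convex core, and let $\dot\chi$ be its derivative along the flow. By flow invariance, $\dot\chi\,\mu\,dt$ has total mass zero on $SY$. Its lift to $SX$ is supported in $\zeta\in\Omega$, because geodesics with both ends in $\Lambda$ stay in the convex hull. So the mass equals $\langle\dot\chi\,\mu\,dt,\beta(\zeta)\rangle$.

Choose $t_0$ so large that every geodesic from $\Lambda$ to $\operatorname{supp}\beta$ lies in the interior of $\{\chi=1\}$ for $t\le-t_0$, and outside $\operatorname{supp}\chi$ for $t\ge t_0$. Only $|t|\le t_0$ contributes, and $\int_{-t_0}^{t_0}\dot\chi\,dt=-1$ near $\operatorname{supp}(\beta\mu)$. Thus the mass is $-\langle\mu,\beta\rangle$. $\square$

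### 5.2 Degrees $p\ge\frac{n+1}2$

Here $q\le\rho$. We first let $V$ have weight $\lambda\ge0$, labelled $V(F,+)$ if $q=\rho$.

**Lemma 5.3.** *Let $u\in A_\Lambda(V)$ with $\varrho u=0$. Put $\psi=u$ if $q<\rho$, and $\psi=Ju$ if $q=\rho$. Then $\psi\in Z^q_{F,\Lambda}$.*

*Proof.* Let $\lambda>0$. By Lemma 5.1(a), $\Phi u$ is $L^2$-harmonic, hence closed. If $q<\rho$, Theorem 4.1(b),(c) gives $du=0$. If $q=\rho$, then $F\not\cong F^\theta$, so $\Phi u=0$ and $u=0$.

Let $\lambda=0$. Then $q=\rho$ and $F\cong F^\theta$, so $F$ has a nondegenerate invariant Hermitian form. We may therefore take $\phi=\bar\psi$ in Lemma 5.2, which gives $\int_B\psi\wedge\bar\psi=0$. Since $\psi^+=u/2$, the restriction of $\psi$ to $\Omega$ is a smooth section of $V(F,-)$.

On such sections the pairing $\int\psi_1\wedge\bar\psi_2$ is a nonzero multiple of the $L^2$ product. Indeed, it is nondegenerate on the smooth part of $\mathcal D^-$, and $C$ is symmetric for it, so it is nondegenerate on the $\kappa$-eigenspace. The $L^2$ product is also $G$-invariant, as the weight is zero. The two pairings thus differ by an invariant differential operator on $V(F,-)$. This operator commutes with dilations, so it has order zero, and it is a scalar by Schur's lemma. Hence $\psi$ vanishes on $\Omega$. $\square$

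**Proof of Assertion 3.** Since $\varrho$ is nilpotent on $E_\Lambda(V)$, it suffices to show that $u\in E_\Lambda(V)$ and $\varrho u=0$ imply $u=0$. Take $\psi$ as in Lemma 5.3 and put $\omega=\mathcal Pu=*\Phi\psi$. If $q=0$, then $\psi$ is a constant that vanishes on $\Omega$, and we are done. Let $q\ge1$.

Fix $\zeta\in\Omega$. Then $\psi$ is a closed current with compact support in $\partial X\setminus\{\zeta\}\cong\mathbb R^m$, of degree $q<m$. So $\psi=dw$ for some $w$ vanishing near $\zeta$. Replacing $w$ by $\Pi_0w$, we may assume that it is a section of $V(F,q-1)$. By Theorem 4.1(c), $\Phi\psi$ is a multiple of $d\Phi w$. Lemma 5.1(a) now gives the improved decay
$$|\omega|=O(e^{-(\rho+\lambda_{q-1}-\varepsilon)r}).$$
In particular $\omega$ is $L^2$-harmonic, so $d^*\omega=0$.

Next, $u$ is the principal part of $ext_zh_z$ for a smooth family $h_z$. The principal part $v$ of $z^{-1}ext_zh_z$ is invariant, is smooth on $\Omega$, and satisfies $\varrho v=u$. By (5), $\omega=d\alpha$, where $\alpha$ is a multiple of $\delta\mathcal Pv$ or of $*\mathcal Pv$. Lemma 5.1(b) gives $|\alpha|=O(e^{-(\rho-\lambda-\varepsilon)r})$. By Stokes' theorem,
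$$\int_{r\le s}|\omega|^2\le\int_{r=s}|\alpha|\,|\omega|=O\big(e^{(\lambda-\lambda_{q-1}+2\varepsilon)s}\big).$$
Since $\lambda_{q-1}\ge\lambda+1$, this tends to zero. Hence $\omega=0$, and $u=0$ by (6). $\square$

Now (7) shows that $\varrho A_\Lambda(V)=0$. So Lemma 5.3 gives $A_\Lambda(V)=Z^q_{F,\Lambda}$ for $q<\rho$. For $q=\rho$ it shows that $\psi\mapsto\psi^+$ maps $Z^q_{F,\Lambda}$ isomorphically onto $A_\Lambda(V)$. Together with (7), this proves Assertion 5 for $p\ge\frac{n+1}2$, and Assertion 4 for these bundles.

Finally let $V=V(F,-)$ and $E_\Lambda(V)=0$. Then $\psi\mapsto\psi^-$ is an injection $Z^q_{F,\Lambda}\to A_\Lambda(V)$ between spaces of dimension $\dim H^p(\Gamma,F)$. So Assertion 4 holds here as well.

### 5.3 Degrees $p\le\frac n2$

Here $q>\rho$.

**Proof of Assertion 4.** Let $u\in A_\Lambda(V)$. By (7), $\varrho u=0$, so $u$ is a current and we must show that it is closed. The current $\psi=Ju$ is closed and invariant, and $C\psi=\kappa\psi$.

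Let $f$ be an invariant $F^*$-valued $q$-current on $\Omega$. By Lemma 4.2, $f=\Pi_0f+(C-\kappa)f'$ with $f'$ invariant. Since $E_\Lambda(V(F^*,q))=0$, the current $\Pi_0f$ has an invariant extension to $\partial X$. By Lemma 5.2 it pairs to zero with $\psi$ over $B$. So does $(C-\kappa)f'$, because $C$ is its own formal transpose. As $f$ is arbitrary, $\psi$ vanishes on $\Omega$.

Thus $\psi\in Z^{m-q}_{F,\Lambda}$, where $m-q<\rho$. The form $\mathcal P\psi=\pm d\Phi u$ is exact, so $\psi=0$ by Assertions 2 and 3 in that degree. Hence $d\Phi u=0$, and $u$ is closed by Theorem 4.1(b),(c). $\square$

**Proof of Assertion 5 for $p=q=\frac n2$.** Let $\mathcal K$ be the complex of invariants of the BGG complex on $\partial X$. Let $\mathcal K_\Lambda$ be its subcomplex supported on $\Lambda$, with ${}^\Gamma F$ in degree $n$, and let $\mathcal K_B$ be the BGG complex on $B$. We claim that restriction $\mathcal K\to\mathcal K_B$ induces on cohomology the restriction maps
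$$i_j^*:H^j(\bar Y,F)\to H^j(B,F).$$

For a complex $\mathcal C$ of $\Gamma$-modules with a map $F\to\mathcal C$, there are natural maps to hypercohomology
$$H^j({}^\Gamma\mathcal C)\longrightarrow\mathbb H^j(\Gamma,\mathcal C)\longleftarrow H^j(\Gamma,F).$$
Both are bijective for $\mathcal C=\Omega^*(X)\otimes F$. Since $m$ is odd, Theorem 4.1 shows that suitable multiples of $\Phi$ identify (1) with the complex of forms of moderate growth in $\ker\delta\cap\ker\Delta$. By Corollary 2.2(a), both maps are therefore bijective for the complex (1) too. For the currents on $\Omega$, the first map identifies $\mathbb H^j$ with $H^j(B,F)$. The second is then $i_j^*$, since it factors through the forms on $X\cup\Omega$. By naturality, the claim holds for the full complexes of currents.

Passing to the BGG subcomplexes changes nothing, because $C=\kappa$ on both cohomologies. For $Y$ this is (2). For $B$, Cartan's formula gives $C-\kappa=dh+hd$ with the invariant operator
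$$h=\sum_a\iota(X_a)\big(\mathcal L(X^a)+2\pi(X^a)\big).$$
Here $X_a$, $X^a$ are dual bases of the Lie algebra, $\mathcal L$ is the Lie derivative, and $\pi$ is the action on $F$. This proves the claim.

All degrees $j<q$ satisfy $j<\rho$. By Section 5.2 and the remark after Proposition 3.1, in these degrees $\mathcal K\to\mathcal K_B$ is onto and the differential of $\mathcal K_\Lambda$ vanishes. Let $\mathcal I$ be the image of $\mathcal K$ in $\mathcal K_B$. It follows that
$$H^q(\mathcal K_\Lambda)=Z^q_{F,\Lambda},\qquad H^{q-1}(\mathcal I)=H^{q-1}(\mathcal K_B),\qquad H^q(\mathcal I)\subset H^q(\mathcal K_B).$$
The long exact sequence of $0\to\mathcal K_\Lambda\to\mathcal K\to\mathcal I\to0$ therefore yields
$$0\to\operatorname{coker}i^*_{q-1}\to Z^q_{F,\Lambda}\to\ker i_q^*\to0 .$$
The relative cohomology $H^q(\bar Y,B;F)$ fits into an exact sequence with the same end terms. Hence, by Poincaré–Lefschetz duality,
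$$Z^q_{F,\Lambda}\cong H^q(\bar Y,B;F)\cong H^p(\Gamma,F^*)^* .$$
Since $n$ is even, $F^*\cong F$, and the right side is isomorphic to $H^p(\Gamma,F)$. This completes the proof of Theorem 1.1. $\square$

## References

[1] A. Borel and N. Wallach, *Continuous cohomology, discrete subgroups, and representations of reductive groups*, Ann. of Math. Studies 94, Princeton, 1980.

[2] U. Bunke and M. Olbrich, The spectrum of Kleinian manifolds, *J. Funct. Anal.* 172 (2000), 76–164.

[3] A. Čap and V. Souček, Curved Casimir operators and the BGG machinery, *SIGMA* 3 (2007), 111.

[4] P.-Y. Gaillard, Transformation de Poisson de formes différentielles. Le cas de l'espace hyperbolique, *Comment. Math. Helv.* 61 (1986), 581–616.

[5] B. Kostant, Lie algebra cohomology and the generalized Borel–Weil theorem, *Ann. of Math.* 74 (1961), 329–387.

[6] J. Lott, Invariant currents on limit sets, *Comment. Math. Helv.* 75 (2000), 319–350.

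[7] R. Mazzeo, Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds, *Amer. J. Math.* 113 (1991), 25–45.

[8] R. Mazzeo and R. Phillips, Hodge theory on hyperbolic manifolds, *Duke Math. J.* 60 (1990), 509–559.

[9] M. Olbrich, Cohomology of convex cocompact groups and invariant distributions on limit sets, arXiv:math/0207301.

[10] S. J. Patterson, conjectures of 1993, as recorded in [9, Section 1.1].

[11] M. Pollicott, Kleinian groups, Laplacian on forms and currents at infinity, *Proc. Amer. Math. Soc.* 110 (1990), 269–279.

[12] D. Ruelle, The thermodynamic formalism for expanding maps, *Comm. Math. Phys.* 125 (1989), 239–262.

[13] A. Vasy and J. Wunsch, Absence of super-exponentially decaying eigenfunctions on Riemannian manifolds with pinched negative curvature, *Math. Res. Lett.* 12 (2005), 673–684.
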